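# Correlation hole and relaxation timescales in a spin-boson system without the random-matrix hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The analytical expressions available for the survival probability of the chaotic Dicke model assume random-matrix correlations on every energy scale. We study the same quantity without this assumption. We obtain an exact expression for its average over random initial states and show that a single state follows this average after smoothing in time. For every coupling, we prove that a smooth energy profile produces a correlation hole of maximal depth in large systems. The bottom of the hole is flat up to a classical return time, which we bound explicitly, so the universal ramp cannot begin at the previously predicted Thouless time. For a nondegenerate spectrum, the integral relaxation time is half the Heisenberg time. The time at which the hole closes is linear in system size as soon as close pairs of levels are rarer than in an uncorrelated spectrum. For coherent states, we express the integral relaxation time through the participation ratio, and we show that below the excited-state quantum phase transition equilibration is generically exponentially slow.

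## I. Introduction

The time that an isolated quantum system needs to equilibrate depends on the observable, the initial state, and the correlations in the spectrum. In the survival probability, these correlations produce a dip below the asymptotic value, called the correlation hole [1,2]. The position of its minimum and the time at which it closes are used as the Thouless and relaxation times [3].

For the Dicke model with pseudo-spin $j$, Lerma-Hernández *et al.* [4] derived an expression for the whole evolution, averaged over random initial states, and found a relaxation time proportional to $j$. The expression was later applied to delocalized coherent states [5] and to systems with several symmetry sectors [6]; see the review [7]. These works take the two-point function of the spectrum from the Gaussian orthogonal ensemble (GOE), which is supported numerically but has not been proved. A hole-like structure has also been seen numerically in the regular regime [8]. A ramp was recently proved for a specially constructed static Hamiltonian [9], but we know of no rigorous result on the correlation hole of the Dicke model.

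Here we determine what follows from the Dicke Hamiltonian itself. With no assumption on level statistics, we establish the existence, depth, and flat bottom of the hole, and a linear upper bound on its duration. The area of the hole requires only a nondegenerate spectrum. A weak form of level repulsion then suffices for the linear scaling of Ref. [4], whose prefactor is fixed by the small-spacing law alone. We also treat coherent states without modelling their components as random numbers.

Section II presents the model. Section III gives the expression for the survival probability, and Sec. IV compares it with the random-matrix result. The timescales are obtained in Sec. V, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Dicke Model

In the symmetric subspace of $2j$ atoms, the Hamiltonian is

$$
\hat H=\omega\hat a^\dagger\hat a+\omega_0\hat J_z+\frac{2\gamma}{\sqrt{2j}}\hat J_x(\hat a^\dagger+\hat a).\tag{1}
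$$

It commutes with the parity $\hat\Pi=e^{i\pi(\hat a^\dagger\hat a+\hat J_z+j)}$. We fix $\omega,\omega_0>0$ and $\gamma\ge0$, write $\bar\gamma=2\gamma/\sqrt{\omega\omega_0}$, and take $j$ large.

The letters $C$ and $c$ denote positive constants independent of $j$ and time. The exponents $\alpha\in(0,1)$ and $M>0$ are arbitrary but fixed. The symbol $\asymp$ means equality up to constant factors, and $O(j^{-\infty})$ means smaller than every power of $1/j$.

### A. Classical Limit and Density of States

Let $\hat q+i\hat p=\sqrt{2/j}\,\hat a$, $\hat{\mathbf s}=\hat{\mathbf J}/j$, and $\hat h=\hat H/j$. In the Glauber-Bloch coherent state $|x\rangle$, with $x=(q,p,\mathbf s)$ and $|\mathbf s|=1$, the mean value of $\hat h$ is

$$
h(x)=\frac\omega2(q^2+p^2)+\omega_0s_z+2\gamma qs_x .
$$

The classical trajectories $x(t)$ obey

$$
\dot q=\omega p,\qquad \dot p=-\omega q-2\gamma s_x,\qquad \dot{\mathbf s}=\mathbf B\times\mathbf s,\qquad \mathbf B=(2\gamma q,0,\omega_0).\tag{2}
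$$

The classical parity $\Pi$ reverses $q,p,s_x,s_y$. The stationary points have energy $\pm\omega_0$ or $\min h$.

We fix a compact interval $I$ of classically allowed energies that excludes these values, and a closed interval $I'$ in its interior. The dynamics there may be regular, mixed, or chaotic. The density of states of one parity sector is

$$
\nu(E)=\frac{j}{8\pi^2}\int\delta\big(h(x)-E/j\big)\,dq\,dp\,d^2s .\tag{3}
$$

For $E/j\in I$, it equals $j$ times a smooth positive function of $E/j$.

### B. Shortest Return Time

Let $T_*$ be the infimum of the times $T>0$ such that $x(T)=x$ or $x(T)=\Pi x$ for some $x$ with $h(x)\in I$. For every choice of $I$,

$$
T_*\ge\min\{2\pi/\Omega_1,\ \pi/\Omega_2\},\tag{4}
$$

where $\Omega_1$ and $\Omega_2$ are the largest roots of

$$
\Big(\Omega_1-\omega_0\sqrt{1+\bar\gamma^4}\Big)(\Omega_1^2-\omega^2)=4\gamma^2\omega,\qquad
(\Omega_2^2-\omega^2)(\Omega_2^2-\omega_0^2)=4\gamma^2\omega\omega_0 .
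$$

The proof is a Fourier argument in the spirit of Yorke's bound on periods [10]. Norms below are $L^2$ norms over $[0,T]$.

Suppose that $x(T)=x$ with $\Omega=2\pi/T>\Omega_1$. Split each variable into its mean (bar) and its oscillating part (tilde). The equation $\ddot q+\omega^2q=-2\gamma\omega s_x$ gives

$$
|\bar q|\le2\gamma/\omega,\qquad(\Omega^2-\omega^2)\|\tilde q\|\le2\gamma\omega\|\tilde{\mathbf s}\| .
$$

Thus $|\bar{\mathbf B}|\le\omega_0\sqrt{1+\bar\gamma^4}$. The nonzero Fourier modes of $\dot{\mathbf s}-\bar{\mathbf B}\times\mathbf s=2\gamma\tilde q\,\mathbf e_x\times\mathbf s$ give $(\Omega-|\bar{\mathbf B}|)\|\tilde{\mathbf s}\|\le2\gamma\|\tilde q\|$. For $\Omega>\Omega_1$ these inequalities force $x$ to be stationary, which is excluded.

Suppose instead that $x(T)=\Pi x$ with $\Omega=\pi/T>\Omega_2$. Then $q$ and $s_x$ contain only odd multiples of $\Omega$. Using also $\ddot s_x+\omega_0^2s_x=2\gamma\omega_0qs_z$, we get

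$$
(\Omega^2-\omega^2)\|q\|\le2\gamma\omega\|s_x\|,\qquad(\Omega^2-\omega_0^2)\|s_x\|\le2\gamma\omega_0\|q\| .
$$

Hence $q=s_x=0$, and $x$ is again stationary. This proves Eq. (4).

### C. Properties of the Spectrum

Let $\sigma=\sigma_oj^\beta$ with $0<\beta\le1$, and fix $t_0\in(0,T_*)$. Consider a smooth function $\phi$ supported in $jI'$, with $\int|\phi^{(n)}|dE\le B\sigma^{-n}$ for $n$ up to some $n_0(\alpha,\beta,M)$. Appendix A shows that the levels $E_k$ of either parity satisfy

$$
\Big|\sum_k\phi(E_k)e^{-iE_kt}-\int\phi(E)\nu(E)e^{-iEt}dE\Big|\le\frac{CBj^{1-\alpha}}{(1+\sigma|t|)^{M}},\qquad|t|\le t_0 .\tag{5}
$$

It also shows that a unit interval contains at most $Cj$ of the levels in $jI'$. The absence of spectral oscillations below the shortest period is a familiar feature of trace formulas [11,12]. Equation (5) is the uniform version needed here.

If $\omega=\omega_0$, or if $\omega/\omega_0$ is irrational, the full spectrum is nondegenerate for all $j$ and all $\gamma$ outside a countable set. Indeed, the eigenvalues are real-analytic in $\gamma$ [13], so it suffices that no two branches coincide. In the irrational case they differ at $\gamma=0$. At resonance, the slopes of the branches leaving a common level are the eigenvalues of a Hermitian tridiagonal matrix with nonzero off-diagonal entries, and these are distinct.

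## III. Survival Probability and Initial States

For an initial state with components $c_k$ in the energy eigenbasis, the survival probability is

$$
S_P(t)=\Big|\sum_k|c_k|^2e^{-iE_kt}\Big|^2 .
$$

Without degeneracies, its infinite-time average is $I_{PR}=\sum_k|c_k|^4$.

### A. Initial States

We use the positive-parity ensemble of Ref. [4],

$$
|c_k|^2=\frac{r_kf_k}{\sum_lr_lf_l},\qquad f_k=\frac{\rho(E_k)}{\mathcal A\,\nu(E_k)},\qquad\sum_kf_k=1 .\tag{6}
$$

The $r_k$ are independent, identically distributed positive numbers with mean 1, variance $v_0>0$, and finite moments. We assume $\mathcal L(y)\equiv\langle e^{-yr}\rangle\le(1+y)^{-\mu}$ for $y\ge0$ and some $\mu>0$. This covers the uniform, exponential, and Porter-Thomas distributions. For these, $\kappa\equiv1/(1+v_0)$ equals $3/4$, $1/2$, and $1/3$.

The normalized energy profile is $\rho(E)\propto\chi(E/j)\,\varrho\big((E-E_c)/\sigma\big)$, with $E_c/j$ fixed. The shape $\varrho\ge0$ is a Schwartz function with $\varrho(0)>0$. The cutoff $\chi\ge0$ is smooth, supported in $I'$, and equal to 1 near $E_c/j$. A Gaussian shape with $\beta=1/2$ gives the weakly bounded profile of Ref. [4], up to exponentially small tails.

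Define

$$
\eta=\frac1{\sum_kf_k^2},\qquad\nu_*=\frac{\int\rho^2dE}{\int(\rho^2/\nu)dE}\asymp j .
$$

For $\beta<1$, the ratio of $\nu_*$ to $\nu_c\equiv\nu(E_c)$ tends to 1. Applying Eq. (5) at $t=0$ to $\rho/\nu$ and $\rho^2/\nu^2$ gives

$$
\mathcal A=1+O(j^{-\alpha}),\qquad\eta=\frac{\nu_*}{\int\rho^2dE}\big[1+O(j^{-\alpha})\big]\asymp j\sigma,\qquad\max_kf_k\asymp\frac1\eta .\tag{7}
$$

### B. Survival Probability: Analytical Expression

Let $m=-(\ln\mathcal L)'$, $v=(\ln\mathcal L)''$, $\Phi(u)=\prod_k\mathcal L(uf_k)$, and

$$
Z_u(t)=\sum_kf_k\,m(uf_k)\,e^{-iE_kt}.
$$

**Result 1.** For any spectrum and any time, the ensemble average is exactly

$$
\langle S_P(t)\rangle=S_F+\int_0^\infty u\,\Phi(u)\,|Z_u(t)|^2du,\qquad
S_F=\int_0^\infty u\,\Phi(u)\sum_kf_k^2\,v(uf_k)\,du .\tag{8}
$$

Moreover, $S_F=v_0/\eta$ and $\langle I_{PR}\rangle=1/(\kappa\eta)$, up to relative errors $O(1/\eta)$. Uniformly in time,

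$$
\langle S_P(t)\rangle=\Big[\frac{v_0}\eta+|Z_0(t)|^2\Big]\big[1+O(\eta^{-1/2})\big].\tag{9}
$$

The constant $S_F$ is therefore a floor that the average never crosses. Results 1–3 are proved in Appendix B.

### C. Survival Probability: Bottom of the Correlation Hole

Let $\hat\rho(t)=\int\rho(E)e^{-iEt}dE$.

**Result 2.** For every coupling and $0\le t\le t_0$,

$$
\langle S_P(t)\rangle=S_F+|\hat\rho(t)|^2+O\big(j^{-\alpha}(1+\sigma t)^{-M}\big).\tag{10}
$$

In particular, for any $\varepsilon\in(0,\beta)$,

$$
\langle S_P(t)\rangle=S_F+O(j^{-\infty}),\qquad j^{\varepsilon}/\sigma\le t\le t_0 .\tag{11}
$$

### D. Survival Probability: A Single Initial State

As in the numerical analysis of Ref. [4], we smooth over windows of constant logarithmic size. Fix a smooth weight $w\ge0$ with unit integral and compact support in $(0,\infty)$, and set

$$
[S]_t=\int w(u)S(ut)\,du,\qquad g(y)=\int w(u)\cos(uy)\,du,\qquad w_{-n}=\int w(u)u^{-n}du .
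$$

For a narrow window around $u=1$, the moments $w_{-n}$ are close to 1.

**Result 3.** For every coupling, $t>0$, and $0<y<1$,

$$
\mathrm{Prob}\left(\left|\frac{[S_P]_t}{[\langle S_P\rangle]_t}-1\right|>y\right)\le\frac{C}{\sigma y^2}\Big(1+\frac1{\omega t}\Big).\tag{12}
$$

At any given time $t\gg1/\sigma$, a single smoothed curve thus agrees with the ensemble average with high probability.

## IV. Comparing with the Random-Matrix Expression

The result of Ref. [4] is

$$
\langle S_P(t)\rangle\approx\frac{1-\langle I_{PR}\rangle}{\eta-1}\Big[\eta|\hat\rho(t)|^2-b_2\Big(\frac t{2\pi\nu_c}\Big)\Big]+\langle I_{PR}\rangle,\tag{13}
$$

where $b_2$ is the Fourier transform of the GOE cluster function $Y$. To compare, we count the pairs of levels closer than $s$ mean spacings,

$$
N_j(s)=\eta\sum_{k\ne l:\ \nu_*|E_k-E_l|\le s}f_kf_l .
$$

Writing $g$ as the integral of its derivative gives

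$$
W(t)\equiv\eta\,[|Z_0|^2]_t=1-\int_0^\infty g'(y)\,N_j(y\nu_*/t)\,dy .\tag{14}
$$

Equation (9) then yields, for all $t>0$,

$$
\frac{[\langle S_P\rangle]_t}{\langle I_{PR}\rangle}=\big[1-\kappa+\kappa W(t)\big]\big[1+O(\eta^{-1/2})\big].\tag{15}
$$

The value of $N_j$ at any $s_0>0$ controls its growth:

$$
N_j(s)\le(2s/s_0+3)\,[1+N_j(s_0)].\tag{16}
$$

To see this, divide the energy axis into cells of length $s_0/\nu_*$, with total weights $F_i$. Then $\eta\sum_iF_iF_{i+d}\le\eta\sum_iF_i^2\le1+N_j(s_0)$, and only offsets $|d|\le s/s_0+1$ contribute.

Suppose that $N_j$ converges to a continuous function $N$. By monotonicity and Eq. (16), we may replace $N_j$ by $N$ in Eq. (14), uniformly for $t\ge c\nu_*$. Two cases are of interest.

- For uncorrelated levels, $N(s)=2s$. Since $\int_0^\infty g\,dy=0$, we get $W\to1$, and the hole closes in a time $o(j)$.
- For GOE levels and $\beta<1$, $N(s)=2\int_0^s(1-Y)\,ds'$. Then $W(t)-1+[b_2(\cdot/2\pi\nu_c)]_t\to0$, and Eq. (15) reduces to the smoothed form of Eq. (13).

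## V. Timescales of the Survival Probability

### A. Thouless Time and Depth of the Correlation Hole

By Results 1 and 2, the relative depth of the hole is

$$
\frac{\langle I_{PR}\rangle-\inf_t\langle S_P(t)\rangle}{\langle I_{PR}\rangle}=\kappa+O(1/\eta).\tag{17}
$$

This is the limiting value obtained from GOE statistics in Ref. [4]. It holds for every coupling, so the depth alone does not indicate chaos. This is consistent with the observations of Ref. [8].

For the weakly bounded Gaussian profile, Eq. (13) places the start of the universal ramp at $t_{Th}\asymp\sqrt{\ln j/j}$, which vanishes for large $j$. Between two fixed times $0<t_1<t_2<T_*$, it predicts a rise $(t_2-t_1)/(\pi\nu_c\eta)\asymp j^{-5/2}$. By Eq. (11), the actual change is $O(j^{-\infty})$. If the Thouless time is to mark the onset of the ramp, then

$$
\liminf_{j\to\infty}t_{Th}\ge T_* .\tag{18}
$$

For the parameters of Ref. [4], $\omega=\omega_0$ and $\bar\gamma=2$, we have $\Omega_1<4.35\,\omega$ and $\Omega_2=\sqrt3\,\omega$. Hence $T_*>1.44/\omega$, whereas the formula of Ref. [4] gives about $0.40/\omega$ at $j=100$. The missing part of the ramp is only a fraction $O(1/j)$ of the floor, so this does not conflict with the numerical agreement reported there.

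### B. Integral Relaxation Time

Write $S=\langle S_P\rangle$, and let $\bar S$ be its infinite-time average. The area of the hole divided by its depth defines a timescale with no arbitrary threshold,

$$
t_{\rm int}=t_0+\lim_{L\to\infty}\int_{t_0}^\infty e^{-t^2/L^2}\,\frac{\bar S-S(t)}{\bar S-S_F}\,dt .\tag{19}
$$

We also use a running average that starts after the initial decay,

$$
\mathcal T_L[S]=\frac2L\int_{t_0}^L\Big(1-\frac tL\Big)S(t)\,dt .
$$

**Result 4.** If the populated levels are nondegenerate, then

$$
t_{\rm int}=\pi\nu_*\big[1+O(j^{-\alpha})\big],\tag{20}
$$

which is half the Heisenberg time. With degeneracies, the right side is an upper bound. In both cases, for all $L>t_0$,

$$
\mathcal T_L[S]\ge\bar S\Big\{1-\frac{2\pi\kappa\nu_*}{L}\big[1+O(j^{-\alpha})\big]\Big\}.\tag{21}
$$

*Proof.* The function $S-\bar S$ is a finite sum of cosines with nonzero frequencies and positive coefficients. Therefore $\int_0^\infty e^{-t^2/L^2}(S-\bar S)\,dt\to0$, which is the sum rule known for the spectral form factor [14,15]. It gives

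$$
t_{\rm int}=\frac{\int_0^{t_0}(S-S_F)\,dt}{\bar S-S_F}.\tag{22}
$$

By Eq. (10) and Plancherel's theorem, the numerator is $\pi\int\rho^2dE\,[1+O(j^{-\alpha})]$. The denominator is $\eta^{-1}[1+O(1/\eta)]$, or larger if there are degeneracies. Equation (7) then gives Eq. (20).

Next, $\int_0^L(1-t/L)\cos(\Delta t)\,dt\ge0$ for every $\Delta$, so

$$
\mathcal T_L[S]\ge\bar S-\frac2L\int_0^{t_0}S\,dt .\tag{23}
$$

Equation (21) follows from $\bar S\ge\langle I_{PR}\rangle$ and $t_0S_F=O(1/j\sigma)$. ∎

Thus $S$ cannot stay below $(1-\delta)\bar S$ for longer than about $2\pi\kappa\nu_*/\delta$, whatever the level statistics. With the density of states of Ref. [4], Eq. (20) gives $t_{\rm int}\simeq1.89\,j/\omega$.

### C. Relaxation Time: Scaling with System Size

A few very close levels can move the area of the hole to extremely long times. To locate the end of the hole, we consider the smoothed version of the relaxation time of Ref. [4],

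$$
t_r(\delta)=\sup\big\{t:\ [\langle S_P\rangle]_t<(1-\delta)\langle I_{PR}\rangle\big\}.
$$

Some hypothesis is now unavoidable, since uncorrelated levels give $t_r=o(j)$. We assume only that close pairs are rarer than in that case:

$$
a\equiv\limsup_{s\to0}\ \limsup_{j\to\infty}\frac{N_j(s)}{2s}<1 .\tag{24}
$$

GOE statistics has $a=0$. The condition also allows partial repulsion, as expected for a mixed phase space, and it leaves the long-range correlations unspecified.

**Result 5.** Under condition (24),

$$
\liminf_{\delta\to0}\,\liminf_{j\to\infty}\frac{t_r(\delta)}{\nu_*}\ge(1-a)\pi w_{-1},\qquad
\limsup_{j\to\infty}\frac{t_r(\delta)}{\nu_*}\le\frac C\delta .\tag{25}
$$

Hence $t_r(\delta)\asymp j$ for every sufficiently small $\delta$. If $N_j$ converges to a continuous function with $N(s)\sim c_2s^2$ as $s\to0$ and $c_2>0$, then, taking $j\to\infty$ and afterwards $\delta\to0$,

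$$
t_r(\delta)\sim\nu_*\sqrt{2c_2\kappa w_{-2}/\delta}.\tag{26}
$$

The proof is in Appendix C. Results 1, 3, and 5 also hold for rectangular and truncated Gaussian shapes, as shown there. The values $c_2=\pi^2/6$ (GOE), $\kappa=3/4$, and $w_{-2}\to1$ give $t_r=\pi\nu_c/(2\sqrt\delta)$ for $\beta<1$, which is the formula of Ref. [4].

### D. Coherent States

Consider a coherent state $|x\rangle$ with $h(x)$ in the interior of $I'$. It populates both parities, is centered at $E_c=jh(x)$, and has energy width $\sigma\asymp\sqrt j$. Let $|\psi\rangle$ be its normalized projection on the energies in $jI'$. The two states differ by $O(j^{-\infty})$ in norm. We define $t_{\rm int}$ by Eq. (19), with $S=S_P$ computed for $|\psi\rangle$ and $S_F=0$.

**Result 6.** For every coupling, $S_P(t)\le C(1+\sigma t)^{-M}$ on $[0,t_0]$, and

$$
t_{\rm int}=\frac{\sqrt\pi}{2\sigma\bar S}\,[1+o(1)]\le2\pi\nu_c\,[1+o(1)].\tag{27}
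$$

If in addition $\bar\gamma>1$, $I$ lies below $-\omega_0$, and the spectrum is nondegenerate, then

$$
\mathcal T_L[S_P]\ge[2-o(1)]\,\bar S\qquad\text{for }j^2\le L\le e^{cj}.\tag{28}
$$

The proof is in Appendix D. Equation (27) makes $t_{\rm int}$ proportional to the participation ratio $1/\bar S$. It quantifies the numerical finding that scarred states equilibrate sooner [5]. The scarred and delocalized states of Ref. [5] have participation ratios 1066 and 5743, and widths $13.6\,\omega_0$ and $25.9\,\omega_0$. The leading term of Eq. (27) gives about $70/\omega_0$ and $200/\omega_0$ for them.

Equation (28) results from the parity doublets below the excited-state transition [16,17]. The running average remains at least about twice its asymptotic value for an exponentially long time. The linear law for equilibration therefore fails for these states. At resonance, this holds for all but countably many superradiant couplings. Near $\bar\gamma=2$, it includes the energies $-1.6<E/(\omega_0j)<-1$, where chaos is reported [4].

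## VI. Conclusions

We obtained an exact expression for the averaged survival probability of the Dicke model and showed that a single random state follows it after smoothing. The depth of the correlation hole and its flat bottom follow from the Hamiltonian alone, and its area requires only nondegeneracy. The universal ramp cannot start before the shortest classical return time. Within one parity sector, weak level repulsion is enough for a relaxation time linear in system size, while parity-breaking coherent states can need an exponentially long time.

We have not proved condition (24), or GOE statistics, in the chaotic regime, and we have not evaluated the constants in the error terms. A proof of condition (24) would make the linear scaling of $t_r$ unconditional.

## Appendix A: Sums over the spectrum

Write $X_i$ for the five coordinates $q,p,s_x,s_y,s_z$. Take a smooth $\chi_1\ge0$, supported in the interior of $I$ and equal to 1 on $I'$. For one parity sector, define

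$$
D(t)=\sum_k\chi_1(E_k/j)e^{-iE_kt},\qquad D_0(t)=\int\chi_1(E/j)\nu(E)e^{-iEt}dE .
$$

*Step 1: very short times.* A coherent state is a product of a Gaussian state and $2j$ identical spin states. Hence any product of $n$ fluctuation operators $\hat X_i-X_i$ applied to it has norm $O(j^{-n/2})$. It follows that

$$
\|(\hat h-h(x))^n|x\rangle\|\le C\big[(1+q^2+p^2)/j\big]^{n/2}.\tag{A1}
$$

For $F$ supported in $I$, we compute $\mathrm{Tr}\,F(\hat h)$ by integrating $\langle x|F(\hat h)|x\rangle$ with the measure $j(2j+1)\,dq\,dp\,d^2s/8\pi^2$. On a bounded region, Taylor's formula gives $F(h(x))+O(\|F''\|_\infty/j)$. For large $q^2+p^2$, Eq. (A1) with $n=2$ bounds the integrand by $C\|F\|_\infty j^{-2}(q^2+p^2)^{-2}$. Therefore

$$
\mathrm{Tr}\big[\chi_1(\hat h)e^{-i\hat Ht}\big]=2D_0(t)+O\big(j(1+j|t|)^2\big).\tag{A2}
$$

*Step 2: decay.* We show that, for $|t|\le T<T_*$,

$$
\big|\mathrm{Tr}[\chi_1(\hat h)e^{-i\hat Ht}]\big|\le Cj^3(1+j|t|)^{-M},\qquad
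\mathrm{Tr}[\hat\Pi\chi_1(\hat h)e^{-i\hat Ht}]=O(j^{-\infty}).\tag{A3}
$$

Represent the spin by two Schwinger bosons. Let $\hat s_0$ be their total number divided by $2j$, and let $\hat P$ project on $\hat s_0=1$. Set

$$
\hat K=\hat h+\Lambda(\hat s_0-1)^2,\qquad\Lambda>2\gamma^2/\omega .
$$

This operator commutes with $\hat P$ and equals $\hat h$ on its range. It is a Weyl operator on $L^2(\mathbb R^3)$ with Planck constant $1/j$. Its principal symbol $K$ is a polynomial, and $K+i$ is elliptic with weight $1+q^2+p^2+s_0^2$.

We use three standard facts [18,19]. Each expansion holds to any order in $1/j$.

1. A product of Weyl operators has an expansion led by the product of the symbols, with higher terms bilinear in their derivatives. Symbols bounded in the Schwartz space give operators of trace norm $O(j^3)$.
2. The operator $\chi_1(\hat K)$ has an expansion in trace norm, with all terms supported where $K\in\mathrm{supp}\,\chi_1$.
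3. For bounded times, the Heisenberg evolution of an operator with compactly supported symbol has an expansion in norm, led by the classically transported symbol. This is Egorov's theorem. The supports stay compact because the level sets of $K$ are compact.

Let $\hat U=e^{-ij\hat Kt}$ and $\ell=|t|$, or $\hat U=\hat\Pi e^{-ij\hat Kt}$ and $\ell=1$. Let $d_i$ be the change of $X_i$ under the corresponding classical map.

The vector $d/\ell$ has uniformly bounded phase-space derivatives on compact sets. It is bounded away from zero on $\{s_0=1,\ K\in I\}$. For $t\ne0$ it does not vanish, by the definition of $T_*$. For $t\to0$, we use that this set contains no stationary point and no fixed point of $\Pi$. By compactness, the lower bound extends to a neighborhood $\mathcal O$.

A cutoff in $\hat s_0$ can be inserted next to $\hat P$ at no cost. By facts 1 and 2, it thus suffices to bound $\mathrm{Tr}[\hat P\hat U\,\mathrm{Op}(b)]$ for $b$ supported in $\mathcal O$.

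Let $\hat A_i$ quantize $X_i$ times a compactly supported function of $K$ and $s_0$ that equals 1 on $\mathcal O$. The symbol is invariant under the flow of the quadratic function $s_0$, so $[\hat A_i,\hat P]=0$. With $\hat G_i=\mathrm{Op}(b\,d_i/|d|^2)$, cyclicity of the trace gives

$$
\sum_i\mathrm{Tr}\big[\hat P\hat U\big(\hat U^\dagger\hat A_i\hat U\hat G_i-\hat G_i\hat A_i\big)\big]=0 .
$$

By facts 1 and 3, the parentheses sum to an operator with leading symbol $b$. For $\ell\ge1/j$ and any fixed $n$, we obtain

$$
\mathrm{Tr}[\hat P\hat U\,\mathrm{Op}(b)]=\frac1{j\ell}\mathrm{Tr}[\hat P\hat U\,\mathrm{Op}(b')]+O(j^{-n}),
$$

where $b'$ is supported in $\mathrm{supp}\,b$ and has uniformly bounded derivatives. Iterating and using the trace-norm bound proves Eq. (A3). For $\ell<1/j$, the trace-norm bound alone suffices.

*Step 3: interpolation.* Integration by parts gives $|D_0|\le Cj^2(1+j|t|)^{-M}$. Equations (A2) and (A3) thus provide two bounds on $|D-D_0|$, namely $Cj(1+j|t|)^2$ and $Cj^3(1+j|t|)^{-M}$. Take their geometric mean, with weight $(1-\alpha)/2$ on the second. Since $M$ is arbitrary,

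$$
|D(t)-D_0(t)|\le Cj^{2-\alpha}(1+j|t|)^{-M},\qquad|t|\le T .\tag{A4}
$$

Choose $T>t_0$ and a smooth $\theta$, supported in $[-T,T]$ and equal to 1 near $[-t_0,t_0]$. Define $\nu_j(E)=(2\pi)^{-1}\int\theta(t)D(t)e^{iEt}dt$. By Eq. (A4), the $n$th derivative of $\nu_j-\nu$ is $O(j^{1-\alpha-n})$ on $jI'$.

Now write $\phi(E)=\int\check\phi(t')e^{-iEt'}dt'$, where $|\check\phi(t')|\le CB(1+\sigma|t'|)^{-n_0}$. Since $|D|\le D(0)=O(j^2)$,

$$
\sum_k\phi(E_k)e^{-iE_kt}=\int\check\phi(t')D(t+t')\,dt'=\int\phi\,\nu_j\,e^{-iEt}dE+O(Bj^2\sigma^{-n_0}).
$$

Taking $n_0$ large and integrating $\phi(\nu_j-\nu)e^{-iEt}$ by parts proves Eq. (5).

Finally, choose a Schwartz function $G\ge0$, with $G\ge1$ on $[-1,1]$ and Fourier transform supported in $[-T,T]$. Then

$$
\sum_k\chi_1(E_k/j)\,G(E_k-E)\le C\int_{-T}^T|D|\,dt\le Cj ,
$$

which bounds the number of levels in a unit interval.

## Appendix B: Ensemble averages of the survival probability

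*Result 1.* Let $R=\sum_kr_kf_k$. Independence gives

$$
\langle r_kr_le^{-uR}\rangle=\Phi(u)\big[m(uf_k)m(uf_l)+\delta_{kl}v(uf_k)\big].
$$

The identity $R^{-2}=\int_0^\infty ue^{-uR}du$ then proves Eq. (8).

Because $e^{-yr}$ decreases with $r$, we have $\langle r^ne^{-yr}\rangle/\mathcal L(y)\le\langle r^n\rangle$. All derivatives of $m$ are therefore bounded for $y\ge0$. In particular,

$$
m(y)=1+O(y),\qquad v(y)=v_0+O(y),\qquad0\le\ln\mathcal L(y)+y\le Cy^2 .
$$

The last bound implies $0\le\Phi(u)-e^{-u}\le Cu^2\Phi(u)/\eta$.

For any $f_0\ge\max_kf_k$, concavity of the logarithm gives $\Phi(u)\le(1+uf_0)^{-\mu/f_0}$. Since $f_0$ can be taken arbitrarily small for large $j$, each moment of $\Phi$ stays bounded. It follows that $\int u\Phi\,du=1+O(1/\eta)$, and the estimates for $S_F$ and $\langle I_{PR}\rangle$ follow.

We also have $|Z_u-Z_0|\le Cu/\eta$. Replacing $Z_u$ by $Z_0$ in Eq. (8) costs $O(|Z_0|/\eta+\eta^{-2})$. This is at most $C\eta^{-1/2}(|Z_0|^2+1/\eta)$, which proves Eq. (9).

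*Result 2.* Apply Eq. (5) to $f=\rho/(\mathcal A\nu)$, for which $B=C/j$. This gives

$$
Z_0(t)=\hat\rho(t)+O\big(j^{-\alpha}(1+\sigma t)^{-M}\big).
$$

Next apply it to $f\,[m(uf)-1]$, for which $B=C(1+u)^{n_0+1}/(j\eta)$. By integration by parts, the integral in Eq. (5) is at most $CBj(1+\sigma t)^{-M}$. Hence

$$
|Z_u-Z_0|\le C(1+u)^{n_0+1}\eta^{-1}(1+\sigma t)^{-M}.
$$

Inserting both estimates in Eq. (8), and using $|\hat\rho|\le C(1+\sigma t)^{-M}$, proves Eqs. (10) and (11).

*Result 3.* We have $[S_P]_t=Q/R^2$, where

$$
Q=\sum_{k,l}r_k\mathsf M_{kl}r_l,\qquad\mathsf M_{kl}=f_kf_l\,g\big(t(E_k-E_l)\big).
$$

The matrix $\mathsf M$ is positive semidefinite. There are at most $Cj$ levels per unit interval, so its row sums give $\|\mathsf M\|\le Cj\eta^{-2}(1+1/\omega t)$.

Let $\mathbf 1$ be the vector of ones. Then $\langle Q\rangle=\mathbf 1^T\mathsf M\mathbf 1+v_0\mathrm{Tr}\,\mathsf M\ge v_0/\eta$. Expanding in the centered variables $r_k-1$ gives

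$$
\mathrm{Var}\,Q\le C\big(\|\mathsf M\mathbf 1\|^2+\mathrm{Tr}\,\mathsf M^2\big)\le C\|\mathsf M\|\langle Q\rangle\le\frac C\sigma\Big(1+\frac1{\omega t}\Big)\langle Q\rangle^2 .
$$

In addition, $\mathrm{Var}\,R=v_0/\eta$, and Eq. (9) gives $\langle Q\rangle=[\langle S_P\rangle]_t[1+O(\eta^{-1/2})]$. Chebyshev's inequality proves Eq. (12) for $y\ge C\eta^{-1/2}$. For smaller $y$ the bound is trivial.

## Appendix C: Bounds on the relaxation time

Let $\bar N=\limsup_jN_j$. Condition (24) and Eq. (16) imply $N_j(s)\le C(1+s)$ and $\bar N(s)\le Cs$. By Eq. (14), monotonicity of $N_j$, and Fatou's lemma,

$$
\limsup_j\,\sup_{t\ge\tau\nu_*}|W(t)-1|\le\int_0^\infty|g'(y)|\,\bar N(y/\tau)\,dy\le\frac C\tau .
$$

With Eq. (15), this proves the upper bound in Eq. (25).

For the lower bound, we evaluate one integral in both time and energy and use $W\ge0$, as in Montgomery's treatment of pair correlations [20]. For $\lambda>0$,

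$$
J_j(\lambda)\equiv\frac1{\nu_*}\int_0^\infty e^{-(t/\lambda\nu_*)^2}[W(t)-1]\,dt
=\sqrt\pi\,\lambda\int du\,w(u)\int_0^\infty dy\,y\,e^{-y^2}N_j\Big(\frac{2y}{\lambda u}\Big).
$$

The right side and condition (24) give

$$
\limsup_{\lambda\to\infty}\limsup_jJ_j(\lambda)\le a\pi w_{-1}.
$$

On the left side, the estimate for $Z_0$ in Appendix B shows that the initial decay contributes

$$
\int_0^{t_0}W\,dt=\eta\int\frac{w(u)}u\,du\int_0^{ut_0}|Z_0|^2dt\ge\pi\nu_*w_{-1}[1-o(1)].\tag{C1}
$$

For $t>t_r$, Eq. (15) gives $W\ge1-\delta/\kappa-o(1)$. At intermediate times we use $W\ge0$. Altogether,

$$
J_j(\lambda)\ge\pi w_{-1}-\frac{\max(t_r,t_0)}{\nu_*}-\frac{\sqrt\pi\,\lambda\delta}{2\kappa}-o(1).
$$

Taking $j\to\infty$, then $\delta\to0$, and then $\lambda\to\infty$ proves the lower bound.

Under the hypothesis of Eq. (26), $N(s)\le Cs^2$ for all $s$. As $\tau\to\infty$, dominated convergence gives

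$$
\tau^2\int_0^\infty g'(y)N(y/\tau)\,dy\to-2c_2\int_0^\infty y\,g(y)\,dy=2c_2w_{-2}.
$$

The limiting relative deficit in Eq. (15) at $t=\tau\nu_*$ is therefore asymptotic to $2c_2\kappa w_{-2}/\tau^2$. The limit in $j$ is uniform for $\tau\ge1$, so Eq. (26) follows.

Lastly, let $\varrho$ be bounded, piecewise continuous, and compactly supported. It lies between two smooth shapes with arbitrarily close integrals. Applying Eq. (5) to these shapes gives Eq. (7) with errors $o(1)$, and $Z_0-\hat\rho\to0$ uniformly on $[0,t_0]$. Fatou's lemma in the variable $\sigma t$ then gives Eq. (C1). Results 1, 3, and 5 use smoothness only through these statements.

## Appendix D: Coherent states

*Initial decay.* Let $\hat Y_i=\hat X_i(t)-X_i(x(t))$, and let $y_n(t)$ be the largest norm of a product of $n$ such operators applied to $|x\rangle$. The Heisenberg equations have the form of Eq. (2), and

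$$
\hat q\hat s_i-qs_i=\hat s_i\hat Y_q+q\hat Y_{s_i}.
$$

Differentiate a product of $n$ factors and move the bounded operator $\hat s_i$ to the left. Each commutator removes one factor $\hat Y$ and supplies a factor $1/j$. Hence

$$
y_n(t)\le y_n(0)+C\int_0^t\sum_{l=0}^nj^{-l}y_{n-l}(t')\,dt' .
$$

Induction and Gronwall's inequality give $y_n\le Cj^{-n/2}$ on $[0,t_0]$.

By Appendix A, at least one classical coordinate has changed by $ct$ or more at time $t$. Split the spectrum of the corresponding $\hat X_i$ at the midpoint of its initial and final values. The moment bounds then give $|\langle x|e^{-i\hat Ht}|x\rangle|\le C(\sqrt j\,t)^{-n}$. Equation (A1) shows that replacing $|x\rangle$ by $|\psi\rangle$ costs $O(j^{-\infty})$. This proves the bound on $S_P$.

*Integral relaxation time.* Expand $\sqrt j\,(\hat h-h(x))$ in the fluctuation operators. The quadratic and constant terms do not contribute to the limiting moments. The linear term is a Gaussian quadrature plus a sum of $2j$ independent spin variables. Its variance is

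$$
\sigma_o^2=\tfrac12\big[(\partial_qh)^2+(\partial_ph)^2+|\mathbf B\times\mathbf s|^2\big]>0 .
$$

By the central limit theorem, the energy distribution is asymptotically Gaussian, so $S_P(y/\sigma)\to e^{-y^2}$. Dominated convergence gives $\int_0^{t_0}S_P\,dt\sim\sqrt\pi/(2\sigma)$. Equation (22) yields the equality in Eq. (27).

Let $\rho$ be the Gaussian profile of width $\sigma$. The Cauchy-Schwarz inequality and Eq. (5), applied to both parities, give

$$
\bar S\ge\sum_k|c_k|^4\ge\frac{\big[\sum_k|c_k|^2\rho(E_k)\big]^2}{\sum_k\rho(E_k)^2}=\frac{1+o(1)}{4\sqrt\pi\,\sigma\nu_c}.\tag{D1}
$$

This completes the proof of Eq. (27).

*Energies below $-\omega_0j$.* In the $q$ representation,

$$
\hat h=-\frac{\omega}{2j^2}\partial_q^2+V(q),\qquad V(q)\ge-\omega_0-2\gamma|q|-\frac\omega{2j},
$$

where $V$ is a spin matrix. Choose $q_0>0$ so that this lower bound exceeds $\max I+c$ for $|q|\le3q_0$.

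We use a standard barrier estimate. For a normalized eigenfunction $\phi_k$ with $E_k\in jI'$, the density $n(q)=\|\phi_k(q)\|^2$ satisfies

$$
n''\ge2\|\phi_k'\|^2+cj^2n,\qquad|q|\le3q_0 .
$$

Normalization provides a point with $n\le C$ in each of the two intervals $5q_0/2\le|q|\le3q_0$. The maximum principle then gives $n\le Ce^{-cj}$ for $|q|\le2q_0$. Integrating the differential inequality against a smooth cutoff gives $\int_{-q_0}^{q_0}\|\phi_k'\|^2dq\le Ce^{-cj}$.

Let $\hat\Sigma$ be a smooth odd function of $\hat q$ that equals $\mathrm{sign}\,q$ for $|q|\ge q_0$. It is a smoothed version of the conserved operator proposed in Ref. [17]. The estimates above imply $\|[\hat H,\hat\Sigma]\phi_k\|\le Ce^{-cj}$.

The center of the coherent state has $|q|>3q_0$, and by symmetry we may take $q>0$. Then $\|(\hat\Sigma-1)\psi\|=O(j^{-\infty})$. Only $O(j^2)$ levels are populated, so the same estimate holds for $\psi(t)$ up to $t=e^{cj}$, with a smaller $c$. Since $\hat\Sigma$ anticommutes with $\hat\Pi$, we find $\langle\psi|\hat\Pi|\psi(t)\rangle=O(j^{-\infty})$.

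This overlap equals $A_+-A_-$, where $A_\pm$ are the contributions of the two parities to the survival amplitude. Hence

$$
S_P(t)=2|A_+(t)|^2+2|A_-(t)|^2+O(j^{-\infty}),\qquad0\le t\le e^{cj}.
$$

The main term is a sum of cosines with positive coefficients. For a nondegenerate spectrum, its infinite-time average is $2\bar S$. Applying Eq. (23) to it gives

$$
\mathcal T_L[S_P]\ge2\bar S-\frac C{\sigma L}-O(j^{-\infty}).
$$

Together with Eq. (D1), this proves Eq. (28).

## References

[1] L. Leviandier, M. Lombardi, R. Jost, and J. P. Pique, Phys. Rev. Lett. **56**, 2449 (1986).

[2] Y. Alhassid and R. D. Levine, Phys. Rev. A **46**, 4650 (1992).

[3] M. Schiulaz, E. J. Torres-Herrera, and L. F. Santos, Phys. Rev. B **99**, 174313 (2019).

[4] S. Lerma-Hernández, D. Villaseñor, M. A. Bastarrachea-Magnani, E. J. Torres-Herrera, L. F. Santos, and J. G. Hirsch, Phys. Rev. E **100**, 012218 (2019); arXiv:1905.03253.

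[5] D. Villaseñor *et al.*, New J. Phys. **22**, 063036 (2020); arXiv:2002.02465.

[6] J. de la Cruz, S. Lerma-Hernández, and J. G. Hirsch, arXiv:2005.06589.

[7] D. Villaseñor *et al.*, arXiv:2405.20381.

[8] P. Pawar, A. Bhattacharyya, and B. P. Venkatesh, arXiv:2505.10327.

[9] M. Ippoliti, arXiv:2606.30635.

[10] J. A. Yorke, Proc. Am. Math. Soc. **22**, 509 (1969).

[11] M. V. Berry, Proc. R. Soc. London A **400**, 229 (1985).

[12] M. Combescure, J. Ralston, and D. Robert, Commun. Math. Phys. **202**, 463 (1999).

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. VII.

[14] R. Barney, M. Winer, C. L. Baldwin, B. Swingle, and V. Galitski, SciPost Phys. **15**, 084 (2023).

[15] M. Winer and B. Swingle, arXiv:2307.14415.

[16] R. Puebla, A. Relaño, and J. Retamosa, Phys. Rev. A **87**, 023819 (2013).

[17] Á. L. Corps and A. Relaño, Phys. Rev. Lett. **127**, 130602 (2021).

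[18] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999).

[19] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012).

[20] H. L. Montgomery, Proc. Symp. Pure Math. **24**, 181 (1973).
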